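\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{namedbreak}{9pt}{9pt}{\itshape}{}{\bfseries}{.}{\newline}{}
\swapnumbers
\theoremstyle{namedbreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newenvironment{remark}[1][Remark]{\par\noindent\textsc{#1. }}{\par\medskip}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title[B\"ottcher's theorem for exponential maps]{A short proof of
 B\"ottcher's theorem\\ for exponential maps}
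\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Rempe proved that any two maps $E_\kappa(z)=\exp(z)+\kappa$ are
 quasiconformally conjugate on the set of points whose orbits stay near
 $\infty$, and that this conjugacy extends to a bijection of the escaping
 sets if neither singular value escapes. We derive this theorem from one
 explicit recursion and one estimate by the chain rule, without symbolic
 models or holomorphic motions. The argument gives more: the conjugacy
 equation holds on an entire right half plane.
\end{abstract}

\maketitle

\section{Introduction}

By B\"ottcher's theorem, the degree of a nonlinear polynomial determines its
dynamics near $\infty$ up to conformal conjugacy. An exponential map
$E_\kappa(z)=\exp(z)+\kappa$ has an essential singularity at $\infty$, and its
\emph{escaping set}
\[ I(E_\kappa):=\{z\in\C: E_\kappa^n(z)\to\infty\} \]
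contains no punctured neighborhood of that point. Even so, Rempe
\cite[Theorem~1.1]{R06} found the following counterpart of B\"ottcher's
theorem. We state it with an explicit bound on $R$.

\begin{thm}[Rempe's Conjugacy Theorem]\label{thm:main}
 Let $f=E_{\kappa_1}$ and $g=E_{\kappa_2}$, where $\kappa_1,\kappa_2\in\C$,
 and put $M:=|\kappa_1-\kappa_2|+1$. For $R\geq|\kappa_1|+800M$, let
 \[ A:=\{z\in\C: |f^n(z)|\geq R\text{ for all }n\geq1\}. \]
 Some quasiconformal homeomorphism $\phi:\C\to\C$ satisfies
 \begin{align}
  &\phi(f(z))=g(\phi(z)) &&\text{for }z\in A, \label{eqn:conj}\\
  &|f^n(z)-g^n(\phi(z))|\to0 &&\text{for }z\in A\cap I(f). \label{eqn:speed}
 \end{align}
 If moreover $\kappa_1\notin I(f)$ and $\kappa_2\notin I(g)$, there is a
 bijection $\Phi:I(f)\to I(g)$ that agrees with $\phi$ on $A\cap I(f)$ and has
 the properties \eqref{eqn:conj} and \eqref{eqn:speed} throughout $I(f)$.
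\end{thm}
\begin{remark}[Remark 1]
 The bound on $R$ grows at most linearly with $\max(|\kappa_1|,|\kappa_2|)$,
 as in \cite{R06}.
\end{remark}
\begin{remark}[Remark 2]
 No continuity is asserted for $\Phi$. In general it cannot be a
 homeomorphism \cite[Proposition~2.1]{R06}.
\end{remark}

The original proof compares each exponential map with a symbolic model. Rempe
later dispensed with the model, and extended the conjugacy statement to entire
functions with bounded singular set \cite{R09}; see also \cite{RS} and the
survey \cite[Section~8]{survey}. That proof, specialized to exponential maps,
is the simplest earlier one we know. In both proofs the conjugacy is first
constructed on $A$ alone, and shown to be injective and holomorphic in the
parameter. The quasiconformal map of the plane is then supplied by the
extension theorem for holomorphic motions \cite{MSS,BR}, which in turn rests
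on the measurable Riemann mapping theorem.

We obtain $\phi$ on the whole plane at once, as a uniform limit of explicit
diffeomorphisms. All that we need from quasiconformal theory is that a bound
on the dilatation passes to the limit. The map we find conjugates $f$ to $g$
on a much larger set than $A$.

\begin{thm}[Conjugacy on a Half Plane]\label{thm:halfplane}
 With $f$, $g$ and $M$ as above, let $0<\eps\leq1/100$ and $Q:=\log(M/\eps)$.
 There is a quasiconformal homeomorphism $\phi:\C\to\C$, of dilatation at most
 $20\eps$, that commutes with $z\mapsto z+2\pi i$ and satisfies
 \begin{align}
  &\phi(f(z))=g(\phi(z)) &&\text{whenever }\re z\geq Q+2,
     \label{eqn:halfplane}\\
  &|\phi(z)-z|\leq\min\bigl(1,2Me^{-\re z}\bigr) &&\text{for all }z\in\C.
     \label{eqn:close}
 \end{align}
\end{thm}

This stronger statement also shortens the treatment of $\Phi$. Since $\phi$ is
onto, no second approximation argument (such as \cite[Theorem~4.3]{R06}) is
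needed to reach every escaping orbit of $g$.

Several of our ingredients are standard. Iterating forward by one map and
backward by the other, with convergence by contraction, is the method of
\cite{R06,R09}. The construction closest to ours is the quasiconformal pullback
argument of \cite[Theorem~3.1]{R09}. It gives a conjugacy near the Julia set
when both maps are of \emph{disjoint type}, which for exponential maps means
that both have an attracting fixed point. Pulling back homotopies is a familiar
way to produce topological conjugacies between expanding maps (see \cite{IS}),
and invariant cones are a basic tool of hyperbolic dynamics. What we add is the
use of the pulled-back isotopy itself as an interpolation, together with a cone
condition that bounds the resulting dilatation for arbitrary parameters.

\subsection*{Organization of the article}
Section~\ref{sec:pullback} sets up the recursion and shows that it converges.
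Section~\ref{sec:qc} contains the dilatation estimate and proves
Theorem~\ref{thm:halfplane}, from which Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:escaping}. We close with a question in
Section~\ref{sec:question}.

\subsection*{Remarks on notation}
We write $\Log$ for the principal logarithm, and $\partial$, $\db$ for the
Wirtinger derivatives in $z$. A quasiconformal map $h$ has \emph{dilatation at
most $k$} if $|\db h|\leq k|\partial h|$ almost everywhere; here $k<1$. Any
diffeomorphism of $\C$ satisfying this inequality is quasiconformal. We quote
one classical result.

\begin{prop}[Limits of Quasiconformal Maps {\cite[Section~II.5]{LV}}]
 \label{prop:limit}
 Suppose that quasiconformal homeomorphisms of $\C$, all of dilatation at most
 $k<1$, converge locally uniformly to a nonconstant map $\phi:\C\to\C$. Then
 $\phi$ is a quasiconformal homeomorphism of $\C$ of dilatation at most $k$.
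 \hfill$\square$
\end{prop}

\section{Pulling Back an Isotopy}\label{sec:pullback}

In this section and the next, $f$, $g$, $M$, $\eps$ and $Q$ are as in
Theorem~\ref{thm:halfplane}, and $c:=\kappa_1-\kappa_2$. By the choice of $Q$,
\begin{equation}\label{eqn:small}
 M|e^{-z}|<\eps\quad\text{and}\quad|e^z|>100\qquad\text{if }\re z>Q.
\end{equation}

We begin with the idea. A map $\phi(z)=z+u(z)$ satisfies the conjugacy
equation at $z$ if
\[ u(z)=\Log\bigl(1+e^{-z}(c+u(f(z)))\bigr). \]
One would like to solve this by iteration. Each step lifts the current
approximation through $f$ and $g$, which does not increase its dilatation.
But the lift is only available on a right half plane, and has to be joined to
the identity across a vertical strip. An orbit can return to this strip any
number of times, so careless interpolation might add dilatation at every step.

We therefore carry along an isotopy, with time $s$, from the current
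approximation to the identity. We lift the whole isotopy and run it at double
speed, which leaves time to return to the identity by an explicit formula. The
strip is crossed by running through this same isotopy as $\re z$ decreases.
The doubling does no harm, because $f$ expands by much more than $2$.

To make this precise, fix a smooth function $\chi:\R\to[0,1]$ with
$|\chi'|\leq2$ that equals $1$ on a neighborhood of $(-\infty,1]$ and vanishes
on $[2,\infty)$. For $(z,s)\in\C\times[0,\infty)$, put
\[ t=t(z,s):=2s+2\chi(\re z-Q). \]
Define functions $u_n:\C\times[0,\infty)\to\C$ by $u_0:=0$ and
\begin{equation}\label{eqn:recursion}
 u_{n+1}(z,s):=
 \begin{cases}
  \chi(t)\,\Log\bigl(1+e^{-z}(c+u_n(f(z),t))\bigr)&\text{if }\re z>Q,\\
  0&\text{if }\re z\leq Q.
 \end{cases}
\end{equation}

\begin{lem}[Convergence of $u_n$]\label{lem:convergence}
 Each $u_n$ is well defined, smooth and $2\pi i$-periodic in $z$. It vanishes
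 if $s\geq1$ or $\re z\leq Q+1$, and it satisfies
 $|u_n(z,s)|\leq\min(1,2Me^{-\re z})$. The sequence $(u_n)$ converges
 uniformly.
\end{lem}
\begin{proof}
 On the disk $|w|\leq1/2$, the function $\Log(1+w)$ has Lipschitz constant
 $2$. Suppose that $u_n$ has the stated properties, as $u_0$ does. For
 $\re z>Q$, the number $w=e^{-z}(c+u_n(f(z),t))$ satisfies
 $|w|\leq Me^{-\re z}<\eps$. So $u_{n+1}$ is defined and obeys the stated
 bound. If $s\geq1$ or $\re z\leq Q+1$, then $t\geq2$, and hence
 $u_{n+1}(z,s)=0$. In particular, the two cases in \eqref{eqn:recursion} fit
 together smoothly. Periodicity is clear from the formula. Finally, the
 Lipschitz bound gives
 \[ \sup|u_{n+2}-u_{n+1}|\leq2e^{-Q}\sup|u_{n+1}-u_n|, \]
 and $2e^{-Q}\leq1/50$.
\end{proof}

Now set $h_n(z,s):=z+u_n(z,s)$. If $\chi(t)=1$, then $\re z>Q$, and
\eqref{eqn:recursion} gives $\exp(h_{n+1}(z,s))=e^z+c+u_n(f(z),t)$. Adding
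$\kappa_2$ to both sides, we find
\begin{equation}\label{eqn:lift}
 g(h_{n+1}(z,s))=h_n(f(z),t)\qquad\text{wherever }\chi(t)=1.
\end{equation}

\section{Quasiconformality}\label{sec:qc}

Because $t$ depends on $\re z$, the speed of the isotopy at one step
contributes to the dilatation at the next. So we estimate the two together.

\begin{lem}[Invariant Cone]\label{lem:cone}
 Let $k:=20\eps$. For all $n\geq0$, and at every point of
 $\C\times[0,\infty)$,
 \begin{equation}\label{eqn:cone}
  |\db h_n|+|\partial_sh_n|<k\,|\partial h_n|.
 \end{equation}
\end{lem}
\begin{proof}
 The inequality is true for $h_0(z,s)=z$. Assume it for $h_n$, write
 $h:=h_{n+1}$, and fix a point $(z,s)$. If $\re z\leq Q$, then $h=h_0$ near
 this point. So let $\re z>Q$, and note that
 \[ |\partial t|=|\db t|\leq2\quad\text{and}\quad\partial_st=2. \]

 Suppose first that $t>1$. Then $u_n(f(z),t)$ vanishes near our point, and
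 there
 \[ h(z,s)=z+\chi(t)L(z),\quad\text{where }L(z):=\Log(1+ce^{-z}). \]
 By \eqref{eqn:small}, both $|L|$ and $|L'|$ are at most $2\eps$. Hence
 $|\db h|\leq8\eps$, $|\partial_sh|\leq8\eps$ and
 $|\partial h|\geq1-10\eps\geq9/10$. So
 $|\db h|+|\partial_sh|\leq16\eps<18\eps\leq k|\partial h|$.

 Now suppose that $t\leq1$. Then \eqref{eqn:lift} holds near our point, and we
 may differentiate it. Let $a$, $b$ and $v$ be the values of $\partial h_n$,
 $\db h_n$ and $\partial_sh_n$ at $(f(z),t)$, and let $\lambda:=g'(h(z,s))$.
 The chain rule gives
 \[ \lambda\,\partial h=a\,e^z+v\,\partial t,\qquad
    \lambda\,\db h=b\,\overline{e^z}+v\,\db t,\qquad
    \lambda\,\partial_sh=2v. \]
 Since $2k+4<100<|e^z|$, it follows that
 \begin{align*}
  |\lambda|\bigl(k|\partial h|-|\db h|-|\partial_sh|\bigr)
   &\geq|e^z|\bigl(k|a|-|b|\bigr)-(2k+4)|v|\\
   &\geq|e^z|\bigl(k|a|-|b|-|v|\bigr).
 \end{align*}
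 The last expression is positive by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:halfplane}]
 Let $\phi_n(z):=h_n(z,0)$. By \eqref{eqn:cone}, the Jacobian
 $|\partial\phi_n|^2-|\db\phi_n|^2$ is positive everywhere. Also $\phi_n$ is
 proper, since $|\phi_n(z)-z|\leq1$. A proper local diffeomorphism $\C\to\C$
 is a covering map, and hence a diffeomorphism. By \eqref{eqn:cone} again,
 $\phi_n$ has dilatation at most $20\eps$.

 By Lemma~\ref{lem:convergence}, the $\phi_n$ converge uniformly to a map
 $\phi$ that commutes with $z\mapsto z+2\pi i$ and satisfies
 \eqref{eqn:close}. In particular $\phi$ is nonconstant, and
 Proposition~\ref{prop:limit} applies. If $\re z\geq Q+2$, then $t(z,0)=0$, so
 \eqref{eqn:lift} reads $g(\phi_{n+1}(z))=\phi_n(f(z))$. Letting $n\to\infty$
 gives \eqref{eqn:halfplane}.
\end{proof}

\section{Extension to the Escaping Set}\label{sec:escaping}

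What remains is formal. We use two features of an exponential map $E_\kappa$.
First, $\kappa$ has no preimage, while the preimages of any other point form a
coset of $2\pi i\Z$. Second, real parts tend to $+\infty$ along every escaping
orbit, because $|E_\kappa(z)-\kappa|=e^{\re z}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Let $\phi$ be given by Theorem~\ref{thm:halfplane} with
 $\eps:=8M/(R-|\kappa_1|)\leq1/100$. If $|f(z)|\geq R$, then
 \[ e^{\re z}\geq R-|\kappa_1|=8e^Q>e^{Q+2}. \]
 So \eqref{eqn:halfplane} implies \eqref{eqn:conj}. Since $f(A)\subset A$, we
 have $g^n\circ\phi=\phi\circ f^n$ on $A$. Thus \eqref{eqn:speed} follows from
 \eqref{eqn:close}, applied at $f^n(z)$. In particular,
 $\phi(A\cap I(f))\subset I(g)$.

 Now assume that $\kappa_1\notin I(f)$ and $\kappa_2\notin I(g)$. Every orbit
 in $I(f)$ enters $A$, and we define $\Phi:I(f)\to I(g)$ by induction on the
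 time of first entry. On $A\cap I(f)$, set $\Phi:=\phi$. If
 $z\in I(f)\setminus A$, then $\Phi(f(z))\in I(g)$ is already defined, and it
 differs from $\kappa_2$. Let $\Phi(z)$ be the unique point $w$ with
 \[ g(w)=\Phi(f(z))\quad\text{and}\quad-\pi<\im(w-z)\leq\pi. \]
 Then $\Phi\circ f=g\circ\Phi$ on $I(f)$. Property \eqref{eqn:speed} carries
 over from $f(z)$ to $z$, so it holds on all of $I(f)$. The set $A$ is
 $2\pi i$-periodic, so both parts of the definition commute with translation
 by $2\pi i$. Consequently, for $z\in I(f)$,
 \begin{equation}\label{eqn:fibers}
  \Phi\text{ maps }f^{-1}(z)\text{ bijectively onto }g^{-1}(\Phi(z)).
 \end{equation}
 Here we used that $f^{-1}(z)$ is nonempty, because $z\neq\kappa_1$.

 To see that $\Phi$ is injective, let $\Phi(z)=\Phi(z')$. Then
 $\Phi(f^n(z))=\Phi(f^n(z'))$ for all $n$. For large $n$, both $f^n(z)$ and
 $f^n(z')$ lie in $A$, so they are equal by the injectivity of $\phi$. Applying
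 \eqref{eqn:fibers} $n$ times gives $z=z'$.

 To see that $\Phi$ is surjective, let $w\in I(g)$ and put
 $\zeta_n:=\phi^{-1}(g^n(w))$. By \eqref{eqn:close}, $\re\zeta_n\to+\infty$.
 So, for all large $n$, \eqref{eqn:halfplane} gives
 \[ \phi(f(\zeta_n))=g(\phi(\zeta_n))=\phi(\zeta_{n+1}), \]
 that is, $f(\zeta_n)=\zeta_{n+1}$. Hence for large $n$ we have
 $\zeta_n\in A\cap I(f)$ and $g^n(w)=\Phi(\zeta_n)$. Applying
 \eqref{eqn:fibers} $n$ times shows that $w\in\Phi(I(f))$.
\end{proof}

\begin{remark}[Remark 1]
 The dilatation of $\phi$ is at most $160M/(R-|\kappa_1|)$. That it can be
 made arbitrarily small by increasing $R$ was known; see
 \cite[Corollary~2.2]{RS}.
\end{remark}
\begin{remark}[Remark 2]
 Theorem~\ref{thm:main} does not determine $\Phi$ uniquely: in the proof, any
 choice of preimages that commutes with translation by $2\pi i$ would do. For
 his further results, Rempe makes a choice that is continuous along dynamic
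 rays \cite[Corollary~4.4]{R06}; we do not claim this of ours. Any two maps
 $\Phi$, $\Phi'$ as in the theorem do agree on a tail of each escaping orbit.
 Indeed, $w_n:=g^n(\Phi(z))$ and $w_n':=g^n(\Phi'(z))$ satisfy
 $|w_n'-w_n|\to0$, while for large $n$
 \[ |w_{n+1}'-w_{n+1}|=|e^{w_n}|\,|e^{w_n'-w_n}-1|\geq2|w_n'-w_n|. \]
 So $w_n=w_n'$ eventually.
\end{remark}

\section{A Further Question}\label{sec:question}

The chain rule step in Lemma~\ref{lem:cone} uses only holomorphy and strong
expansion. In logarithmic coordinates, every transcendental entire function
with bounded singular set has these properties near $\infty$. We do not know
whether \cite[Theorem~1.1]{R09} can be strengthened accordingly.

\begin{question}[Conjugacy on Full Tracts]
 Let $f$ and $g$ be transcendental entire functions with bounded singular
 sets, quasiconformally equivalent near $\infty$ in the sense of \cite{R09}.
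 Are there $R>0$ and a quasiconformal homeomorphism $\phi$ of $\C$ such that
 $\phi(f(z))=g(\phi(z))$ whenever $|f(z)|\geq R$?
\end{question}

\end{document}
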